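\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\err}{\mathcal{E}}

\begin{document}

\title{Removing the thickness limit on microscope resolution by ghost imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fluorescent specimens tolerate only a limited dose of light, and in a thick specimen much of that dose produces background. Ghost imaging is known to sharpen a microscope by a constant factor. In this paper, we prove that with entangled photons and a joint measurement of the two arms the gain grows without bound. For a specimen of size $R$, at fixed accuracy and a fixed number of absorbed photons per resolution cell, no classically illuminated linear fluorescence microscope resolves below $\sqrt{\lambda R}$, apart from an arbitrarily small power of $R/\lambda$. This holds for all illumination patterns and all quantum measurements of the fluorescence, and a scanned beam reaches the limit. The ghost microscope keeps a resolution of order $\lambda$ for every $R$. At that resolution its dose is lower by a factor of order at least $(R/\lambda)^{1/3-\epsilon}$.
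\end{abstract}

\maketitle

Structured-illumination and image-scanning microscopes \cite{Gus00,Mul10} widen the passband of an objective to the sum of the illumination and collection bands. A thick specimen presents a second obstacle. Light aimed at one resolution cell is also absorbed in front of it and behind it, which bleaches the specimen and adds shot noise. Light sheets and scanned beams \cite{Hui04,Kel08} reduce this waste, but a Gaussian beam that crosses a specimen of size $R$ has a width of order $\sqrt{\lambda R}$. Bessel, Airy and lattice beams \cite{Pla11,Vet14,Che14} have narrower cores, at the price of side lobes. To our knowledge, it has not been established whether a better beam or a better detector can escape this trade-off.

Ghost imaging \cite{Pit95} adds a reference arm that contains no object. Zhang, Gong, Shen, Huang and Han \cite{Zha08} showed that the kernel of a two-arm thermal-light microscope is the product of the amplitude point spread functions (APSFs) of its two lenses. This narrows the image by a factor of 1.4 for equal apertures, and by more for a larger reference lens. They also proposed the scheme for thick specimens. Since then, ghost imaging has been extended to fluorescence \cite{Sca08}, and correlations have been used for refocusing \cite{Pep17} and optical sectioning \cite{Mil26}. Ordinary entangled ghost imaging was found to give no resolution beyond that of classical imaging \cite{Mor18}. For planar objects, mode sorting improves on direct detection \cite{Tsa16,Gre23,Dup25}, and precision limits with quantum probes have been derived \cite{Bra25,Bra26}.

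Here we treat three-dimensional (3-D) fluorescent objects. We first derive a limit that holds for every classically illuminated linear microscope, including the thermal ghost microscope. We then show that an entangled two-arm system beats this limit by a factor that grows with $R$.

We use scalar quasimonochromatic fields and measure lengths in units of $\lambda/2\pi$. The excitation then has wave number 1, and the fluorescence has wave number $k\in[1/2,1]$. The specimen is an optically thin, nonscattering ball $\Omega$ of radius $R$, with $R$ above a fixed constant, and $r=\sqrt R$ is its Fresnel length. The unknown fluorophore density $F$ obeys $1/2\le F\le3/2$ in $\Omega$ and vanishes outside.

Fix a Schwartz function $w\ge0$ with $\int w=1$ whose Fourier transform $\hat w$ is supported in the unit ball, and put $w_\delta(x)=\delta^{-3}w(x/\delta)$. The image at resolution $\delta$ consists of the numbers $F_j=(F*w_\delta)(x_j)$, where $x_j$ runs over the $\nu$ points of $\delta\mathbb{Z}^3$ with $|x_j|\le R/4$. The error of an estimate $\tilde F_j$ is
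\begin{equation}\label{err}
\err=\sup_F\frac1\nu\sum_j\big\langle(\tilde F_j-F_j)^2\big\rangle .
\end{equation}
Below, $C$ and $c$ denote positive constants that depend at most on $w$, and $C_\epsilon$, $c_\epsilon$ may also depend on an arbitrary $\epsilon>0$.

Consider first a conventional system. As in Ref.~\cite{Tsa16}, we divide the exposure into weak time slots. In each slot the illumination is $I=\sum_a|E_a|^2$, where the $E_a$ are any solutions of $(\nabla^2+1)E=0$ in $\Omega$. We normalize $I$ so that $IF\,dx$ is the probability of an absorption in $dx$. A photon emitted at $x$ has the angular amplitude $\psi_x(\omega)=e^{-ik\omega\cdot x}$, where $\omega$ is a unit vector and the sphere has total measure 1. The emitted state is $(1-D)|0\rangle\langle0|\oplus\rho$, with
\begin{equation}\label{rho}
\rho=\int_\Omega IF\,|\psi_x\rangle\langle\psi_x|\,dx,\qquad D=\Tr\rho\le\tfrac12 .
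\end{equation}
The observer receives all the fluorescence without loss. The observer may store it, measure the slots collectively, and choose each pattern from earlier results. The dose per cell is $N$ if, for every object, the expected sum of $\int_\Omega I$ over the slots is at most $N|\Omega|/\delta^3$.

This class contains confocal, structured-illumination and light-sheet microscopes with any beam and any mode sorter. It contains thermal ghost imaging, because the reference arm can at best reveal the speckle pattern \cite{Sha08}. It also contains entangled schemes in which the reference photon is measured on its own, because that measurement only heralds a pattern. We shall prove that every such system obeys, for $1\le\delta\le r$,
\begin{gather}
\err\ge\frac{c_w^2}{4\pi^2+C_\epsilon R^{\epsilon}\beta N},\label{lower}\\
\beta=\min\left\{\left(\frac{\delta}{r}\right)^{1/2},\ \frac{\delta^3}{R^{1/3}}\right\},\nonumber
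\end{gather}
where $c_w>0$ is the integral of $w$ over the centered unit cube. Thus at most a fraction of about $\beta$ of the dose is useful.

To derive Eq.~(\ref{lower}), let $\cell_j$ be the cube of side $\delta$ centered at $x_j$. Take $F=1+\theta_j$ on $\cell_j$, with $|\theta_j|\le1/2$, and $F=1$ in the rest of $\Omega$. For one slot with $D>0$, define $\Psi g=\int_\Omega\sqrt{IF}\,g\,\psi_x\,dx$ for $g\in L^2(\Omega)$. Then
\begin{equation}
\rho=\Psi\Psi^\dagger,\qquad \partial_j\rho=\Psi f_j\Psi^\dagger,\qquad f_j=\bm1_{\cell_j}/F,
\end{equation}
where $\partial_j=\partial/\partial\theta_j$ and $f_j$ acts by multiplication. Since $|f_j|\le2$, there is a bounded Hermitian $L_j$ with $\partial_j\rho=(L_j\rho+\rho L_j)/2$. The quantum Fisher information \cite{Hol82,Bra94} is
\begin{equation}
K_j=\Tr(L_j\partial_j\rho)=\|L_j\Psi\|_2^2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Whenever $\partial_j\rho=U_j\Psi^\dagger+\Psi Z_j^\dagger$, the Schwarz inequality gives $K_j\le(\|U_j\|_2+\|Z_j\|_2)\sqrt{K_j}$, and hence
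\begin{equation}\label{pur}
K_j\le2\|U_j\|_2^2+2\|Z_j\|_2^2 .
\end{equation}
This is a form of the purification bound \cite{Fuj08,Esc11}. We apply it with
\begin{gather}
U_j=\Psi f_jM,\qquad Z_j=\Psi(1-M)f_j,\nonumber\\
M=\Psi^\dagger(\rho+\tau)^{-1}\Psi,\qquad \tau=DR^{-4}.\label{M}
\end{gather}
Note that $0\le M\le1$. The diagonal of its kernel, $\ell(x)=M(x,x)$, is known in statistics as a ridge leverage score \cite{Ala15}. It measures how many modes of the emitted light are available per unit volume near $x$.

A ball $B$ of radius $s\in[1,R]$ radiates into only about $s^2$ modes. To see this, let $x_0$ be its center and expand $e^{-ik\omega\cdot(x-x_0)}$ in its Taylor series to a degree $l\ge8s$. For $x\in B$ the remainder is at most
\begin{equation}\label{taylor}
\frac{s^{l+1}}{(l+1)!}\le\left(\frac{es}{l+1}\right)^{l+1}\le e^{-l}.
\end{equation}
Polynomials of degree at most $l$ on the sphere form a space of dimension $(l+1)^2$. Let $\rho_B\le\rho$ be the part of the integral (\ref{rho}) that comes from $B$. Its eigenvalues beyond the largest $(l+1)^2$ therefore sum to at most $De^{-2l}$. With $l=\lceil8s+2\ln R\rceil$ we get
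\begin{align}
\int_B\ell&=\Tr[\rho_B(\rho+\tau)^{-1}]\le\Tr[\rho_B(\rho_B+\tau)^{-1}]\nonumber\\
&\le(l+1)^2+De^{-2l}/\tau\le C(s+\ln R)^2 .\label{count}
\end{align}
In particular, the $Z_j$ are negligible. The $f_j$ have disjoint supports and $\Psi(1-M)=\tau(\rho+\tau)^{-1}\Psi$, so
\begin{equation}\label{Z}
\sum_j\|Z_j\|_2^2\le4\tau^2\,\Tr\frac{\rho}{(\rho+\tau)^2}\le4\tau\!\int_\Omega\ell\le\frac{CD}{R^2}.
\end{equation}

Next we need to know how strongly the illumination can concentrate on a sparse set. We use two results of Fourier restriction theory. Let $u(x)=\int g(\omega)e^{i\omega\cdot x}d\omega$, and let $W\ge0$ be a weight supported in $\Omega$. Then $\int|u|^2W\le\Lambda\|g\|^2$ holds with either of
\begin{align}
\Lambda&=C_\epsilon R^\epsilon\sup_T\Big(\int_TW^2\Big)^{1/2},\label{CIW}\\
\Lambda&=C_\epsilon R^{2/3+\epsilon}\sup_{x,\,1\le s\le R}\ s^{-2}\!\int_{|y-x|\le s}\!W(y)\,dy .\label{DZ}
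\end{align}
Here $T$ ranges over tubes of radius $r$ and length $R$. Equation~(\ref{CIW}) is the main inequality of Carbery, Iliopoulou and Wang \cite{CIW}. Equation~(\ref{DZ}) is due to Du and Zhang \cite{DZ}, in the form recorded in the introduction of Ref.~\cite{CIW}. By scaling, both hold for all wave numbers in $[1/2,3/2]$, with a change of constants.

Our resource is the dose rather than the incident flux $\|g\|^2$, so these results must be localized. Let $W$ be supported in $|x|\le R/2$, and let $E$ solve the Helmholtz equation in $\Omega$. Put $v=\zeta E$, where $\zeta$ is a smooth cutoff on the scale $R$, equal to 1 for $|x|\le R/2$ and to 0 for $|x|\ge3R/4$. The interior (Caccioppoli) estimate bounds the $L^2$ norm of $\nabla E$ on the support of $\zeta$ by $C\|E\|_\Omega$, where $\|E\|_\Omega^2=\int_\Omega|E|^2$. Hence $(\nabla^2+1)v=2\nabla\zeta\cdot\nabla E+E\nabla^2\zeta$ has norm at most $C\|E\|_\Omega/R$, and
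\begin{equation}
\int\big[1+R^2(|\xi|-1)^2\big]\,|\hat v(\xi)|^2d\xi\le C\|E\|_\Omega^2 .
\end{equation}
The part of $v$ with $\big||\xi|-1\big|>1/2$ thus has norm at most $C\|E\|_\Omega/R$. The rest is an integral, over wave numbers $s\in[1/2,3/2]$, of waves to which Eqs.~(\ref{CIW}) and (\ref{DZ}) apply. We use Minkowski's inequality in $s$, and then the Schwarz inequality with $\int ds/[1+R^2(s-1)^2]\le\pi/R$. After summing over the components $E_a$, we obtain
\begin{equation}\label{local}
\int IW\le C\left(\frac{\Lambda}{R}+\frac{\sup W}{R^2}\right)\int_\Omega I .
\end{equation}

We can now bound the $U_j$ in two ways. For the first, group the cells into cubic blocks $Q$ of side $\delta\lceil r/\delta\rceil\in[r,2r]$. The blocks that are needed lie in $|x|\le R/3$. In each block let $S_Q$ be the brightest fraction $\kappa=\delta/r$ of the volume, and let $S$ be the union of these sets. By this choice,
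\begin{equation}\label{tQ}
I\le t_Q\equiv\frac{1}{\kappa|Q|}\int_{S_Q}I\qquad\text{on }Q\setminus S_Q .
\end{equation}
Split $U_j$ into a bright part $\Psi f_j\bm1_SM$ and a dim part $\Psi f_j(1-\bm1_S)M$. Since $M\le1$ and $IFf_j^2\le2I$, the squared norms of the bright parts sum to at most $2\int_SI$.

For the dim parts we use the Agmon--H\"ormander inequality \cite{AH},
\begin{equation}
\int_{\cell_j}|\langle\psi_x|g\rangle|^2dx\le C\delta\|g\|^2 .
\end{equation}
It follows by cutting the sphere into six patches around the coordinate directions and applying Plancherel's theorem on planes. For $\cell_j\subset Q$, it shows that the squared operator norm of $\Psi f_j(1-\bm1_S)$ is at most $C\delta t_Q$. Also $\|\bm1_{\cell_j}M\|_2^2\le\int_{\cell_j}\ell$, because $M^2\le M$. By Eqs.~(\ref{count}) and (\ref{tQ}), the dim parts in $Q$ contribute at most
\begin{equation}
C\delta t_Q\int_Q\ell\le C\delta r^2t_Q\le C\int_{S_Q}I .
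\end{equation}
A tube $T$ meets $O(r)$ blocks, so $|S\cap T|\le C\kappa R^2$. Equations~(\ref{CIW}) and (\ref{local}) with $W=\bm1_S$ then give
\begin{equation}\label{first}
\sum_j\|U_j\|_2^2\le C\int_SI\le C_\epsilon R^\epsilon\left(\frac{\delta}{r}\right)^{1/2}\int_\Omega I .
\end{equation}

For the second bound we use $M^2\le M$ and $|M(x,y)|^2\le\ell(x)\ell(y)$, which give
\begin{equation}
\|U_j\|_2^2\le\Big(\int f_j\sqrt{IF\ell}\Big)^2\le2\delta^3\int_{\cell_j}I\ell .
\end{equation}
The average of a Helmholtz solution over a unit ball is $3(\sin1-\cos1)\ne0$ times its central value. Hence $I(x)\le C\int_{|y-x|\le1}I(y)\,dy$, and so $\sum_j\int_{\cell_j}I\ell\le C\int IW$. Here $W$ is the convolution of $\ell$, restricted to the cells, with the indicator of the unit ball. By Eq.~(\ref{count}), both $\sup W$ and the supremum in Eq.~(\ref{DZ}) are at most $C\ln^2R$. Absorbing the logarithm into $R^\epsilon$, we find from Eq.~(\ref{local}) that
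\begin{equation}\label{second}
\sum_j\|U_j\|_2^2\le C_\epsilon R^{\epsilon}\,\frac{\delta^3}{R^{1/3}}\int_\Omega I .
\end{equation}
Equations~(\ref{pur}), (\ref{Z}), (\ref{first}) and (\ref{second}) combine to
\begin{equation}\label{slot}
\sum_jK_j\le C_\epsilon R^\epsilon\beta\int_\Omega I
\end{equation}
for every pattern and every $\theta$.

It remains to add up the slots. The vacuum term contributes $(\partial_jD)^2/(1-D)$ to the information. This is at most $K_j$, because $(\partial_jD)^2=[\Tr(\rho L_j)]^2\le DK_j$ and $D\le1/2$. Before any slot, the apparatus holds a quantum memory and a classical record that fixes the next pattern. Given the record, the slot appends an independent state. The logarithmic derivatives add and their cross term has zero mean, so the information grows by that of the appended state, averaged over the record. Processing and measurement cannot increase it \cite{Hol82,Bra94}. Since $\nu\ge c|\Omega|/\delta^3$, the Fisher informations $J_j$ of the final data obey
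\begin{equation}
\frac1\nu\sum_jJ_j\le C_\epsilon R^\epsilon\beta N .
\end{equation}
Give the $\theta_j$ independent prior densities $2\cos^2\pi\theta_j$, each of Fisher information $4\pi^2$. Because $\partial_jF_j=c_w$, the van Trees inequality \cite{Gil95} bounds the prior-averaged squared error of any $\tilde F_j$, biased or not, from below by $c_w^2/(4\pi^2+\overline{J_j})$. The bar denotes the prior average. Averaging over $j$ with Jensen's inequality proves Eq.~(\ref{lower}).

The scale $r$ in this limit is reached by a scanned beam \cite{Kel08}, viewed from the side. Let $a$ be a fixed smooth function supported in the unit disk, with $|a|\le1$, and illuminate with
\begin{equation}
E_b(x)=\int a(r\xi)\,e^{i\xi\cdot(x_\perp-b)+ix_3\sqrt{1-|\xi|^2}}\,d^2\xi .
\end{equation}
The beam position $b$ is uniform over a disk whose radius tends to infinity at fixed dose. By Plancherel's theorem the total illumination is uniform. Since $|x_3|\le r^2$, the phase $x_3(\sqrt{1-|\xi|^2}-1)$ has bounded derivatives in the variable $r\xi$. Integration by parts then shows that, given an absorption at $x$, the offset $z=b-x_\perp$ has a density below $Cr^{-2}(1+|z|/r)^{-4}$.

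Now fill a fixed fraction of a $30^\circ$ cone about the $x_1$ axis with disjoint subapertures of the same profile $a(r\xi)$, each forming an image. By the same estimate, a detected photon gives the projection of $x$ along its subaperture axis, with an offset that obeys the same density bound. The two projections yield a position $\tilde x$, and $\tilde x-x$ is a uniformly bounded linear function of the two offsets. Sum $w_\delta(x_j-\tilde x)$ over the detections and divide by the mean count per unit volume for $F=1$. The variance of this estimate is at most $C/N$. Its bias is at most $Cr/\delta$, since a shift $z$ changes $w_\delta$ by at most $C|z|/\delta$ in $L^1$. Hence
\begin{equation}\label{sheet}
\err\le C\left(\frac1N+\frac{r^2}{\delta^2}\right).
\end{equation}

We now add a reference arm and an entangled source. Let $A_r$ and $A_t$ be any nonempty open sets of directions. The set $A_r$ is the pupil of the illumination and of the matching reference lens, and $A_t$ is the pupil of the test lens. In each slot the source emits one pair in the state
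\begin{equation}
\frac1{\sqrt d}\sum_{a=1}^d|e_a\rangle|e_a^*\rangle ,
\end{equation}
where the $e_a$ are an orthonormal basis of the polynomials of degree at most $l$ on $A_r$. The first photon goes to the specimen and the second to the reference arm. Define the unit vectors
\begin{equation}
\phi_x=\frac{e^{i\omega\cdot x}}{\sqrt{|A_r|}}\ \text{ on }A_r,\qquad
\psi'_x=\frac{e^{-ik\omega'\cdot x}}{\sqrt{|A_t|}}\ \text{ on }A_t .
\end{equation}
The amplitude for the mode $e_a$ to be absorbed at $x$ is proportional to $\int e_a\phi_x\,d\omega=\langle e_a^*|\phi_x\rangle$. An absorption at $x$ therefore leaves the reference photon in the projection of $\phi_x$ onto the $d$ modes. By Eq.~(\ref{taylor}), this projection differs from $\phi_x$ by at most $e^{-l}$ when $l\ge8R$. We neglect the difference for the moment. The reference photon and the collected fluorescence photon are then in the unnormalized state
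\begin{equation}\label{pair}
\eta\gamma\int F(x)\,|\Phi_x\rangle\langle\Phi_x|\,dx,\qquad \Phi_x=\phi_x\otimes\psi'_x .
\end{equation}
Here $\gamma F$ is the absorption probability per unit volume. The efficiency $\eta$ includes $|A_t|$, the quantum yield and the mode-independent losses of both arms. Writing $n$ for $\gamma$ times the number of pairs, we have $N=n\delta^3$.

The overlap of two of these states is
\begin{equation}\label{kernel}
\langle\Phi_y|\Phi_x\rangle=h_r(x-y)\,h_t(x-y),
\end{equation}
where $h_r(x)=\langle\phi_0|\phi_x\rangle$ and $h_t(x)=\langle\psi'_0|\psi'_x\rangle$ are the 3-D APSFs of the two lenses. This is the product kernel of Ref.~\cite{Zha08}. Its Fourier transform is the distribution of
\begin{equation}
p=\omega-k\omega'
\end{equation}
for $\omega$ and $\omega'$ uniform on the two pupils. The key point is that each photon's wave vector lies on a surface, whereas $p$ fills a volume. For full spheres, the law of cosines gives the density $m(p)=1/(8\pi k|p|)$ on $1-k\le|p|\le1+k$. For other pupils the distribution is bounded by a multiple of this one, so it also has a density $m$.

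Consequently the map
\begin{equation}
(Vg)(\omega,\omega')=\frac{g(\omega-k\omega')}{\sqrt{|A_r||A_t|\,m(\omega-k\omega')}}
\end{equation}
is an isometry from the square-integrable functions on $\{m>0\}$ into the two-photon space, and $\Phi_x=V(\sqrt m\,e^{ip\cdot x})$. Our receiver applies $V^\dagger$ and measures the position $y\in\mathbb{R}^3$ conjugate to $p$. The orthogonal complement of the range of $V$ is a further outcome, which the state (\ref{pair}) never produces. This is the square-root measurement \cite{Hol82,Hau94} of the family $\Phi_x$, a 3-D relative of the optical centroid measurement \cite{Tsa09}. Given an absorption at $x$, the outcome has the density $H(y-x)$, where
\begin{equation}\label{H}
H(x)=\frac1{(2\pi)^3}\left|\int\sqrt{m(p)}\,e^{ip\cdot x}dp\right|^2 .
\end{equation}
By Plancherel's theorem $\int H=1$, and the transfer function is
\begin{equation}\label{OTF}
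\hat H(q)=\int\sqrt{m(p)\,m(p+q)}\,dp .
\end{equation}
Every detected pair is thus assigned a point in space, with an error distribution that depends neither on depth nor on $R$. No pinhole rejects light and nothing is scanned.

The function $\hat H$ is continuous and $\hat H(0)=1$. So there is a $\delta_0\ge1$, depending only on the pupils and on $k$, such that $\hat H\ge1/2$ for $|q|\le1/\delta_0$. For example, full spheres with $k=1$ have $m\ge1/16\pi$ on a ball of radius 2. This gives $\hat H\ge\frac23(1-3|q|/8)$, so we can take $\delta_0=3/2$.

For $\delta\ge\delta_0$, define $G$ by $\hat G(q)=\hat w(\delta q)/\hat H(q)$, and estimate the image from the outcomes $y_i$ by
\begin{equation}
\tilde F_j=\frac1{\eta n}\sum_iG(x_j-y_i).
\end{equation}
Its mean is $(F*H*G)(x_j)=F_j$. The slots are independent, so its variance is at most
\begin{equation}
\frac1{\eta n}\int G(x_j-y)^2(F*H)(y)\,dy\le\frac{3\|G\|^2}{2\eta n}\le\frac{6\|w\|^2}{\eta N}.
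\end{equation}
Since $G$ is bounded, restoring the projection onto $d$ modes changes the mean by $O(R^3e^{-l})$ and the variance bound by $O(R^3e^{-l}/\eta N)$. The projection does not increase the dose. For large enough $l$ we therefore obtain
\begin{equation}\label{upper}
\err\le\frac{7\|w\|^2}{\eta N}\qquad\text{for all }R\text{ and all }\delta\ge\delta_0 .
\end{equation}
This is within a factor of $7/\eta$ of the shot noise $\|w\|^2/N$ of a hypothetical detector that reports the exact position of every absorption under uniform illumination.

We can now compare the two systems. Fix a tolerance $\err_0<c_w^2/8\pi^2$, and a dose per cell $N$ that is a sufficiently large multiple of $1/\eta\err_0$. Let $\delta_{\rm conv}$ and $\delta_{\rm ghost}$ be the finest resolutions $\delta\ge1$ at which the two systems meet this tolerance. In ordinary units, Eqs.~(\ref{lower}), (\ref{sheet}) and (\ref{upper}) give, for large $R$,
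\begin{gather}
c_1\sqrt{\lambda R}\left(\frac{\lambda}{R}\right)^{\epsilon}\le\delta_{\rm conv}\le c_2\sqrt{\lambda R},\nonumber\\
\delta_{\rm ghost}\le c_3\lambda ,\label{main}
\end{gather}
where $c_1,c_2,c_3>0$ do not depend on $R$. The gain in resolution is at least of order $(R/\lambda)^{1/2-\epsilon}$, and it is measured against the best possible conventional system.

The advantage also grows with $R$ under other ways of counting the dose. If the resolution is fixed at $\delta_0$, the second entry of $\beta$ shows that the doses needed to reach $\err_0$ satisfy
\begin{equation}
\frac{N_{\rm conv}}{N_{\rm ghost}}\ge c_\epsilon\,\frac{\eta}{\delta_0^3}\left(\frac{R}{\lambda}\right)^{1/3-\epsilon}.
\end{equation}
If instead the dose per unit volume is fixed, then $N\propto\delta^3$, and the first entry of $\beta$ forces $\delta_{\rm conv}/\lambda$ to grow at least as $(R/\lambda)^{1/14-\epsilon}$. The gain does not come from a wider passband, so it is consistent with Ref.~\cite{Mor18}. It survives any fixed loss. It also survives the destruction of entanglement by the specimen, since the state (\ref{pair}) is separable. In this respect it resembles quantum illumination \cite{Sac05,Llo08}.

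These results bear on the applications suggested in Ref.~\cite{Zha08}, where the test lens must have a small aperture or a long focal depth. The density $m$ is positive almost everywhere on the image of the pairs with $\omega\ne\pm\omega'$, where the map to $p$ is a submersion. Hence the region $\hat H>0$ has the same closure as the full confocal passband $(A_r-A_r)+k(A_t-A_t)$. Equation~(\ref{upper}) holds, with a constant set by the minimum of $\hat H$, for any image kernel whose spectrum lies in a compact part of this region. A wide illumination and reference pupil can therefore supply the resolution throughout a thick fluorescent specimen, even behind a narrow test lens, at a dose per cell that is independent of thickness. Equation~(\ref{lower}) shows that thermal light cannot do this.

Several limitations should be noted. Equation~(\ref{lower}) concerns linear fluorescence. It does not cover two-photon excitation \cite{Den90}, saturation, blinking, time-of-flight information or detection of the transmitted beam. The constant $C_\epsilon$ is not explicit, so we do not give the thickness at which the advantage sets in. The exponent $1/2$ in Eq.~(\ref{main}) is sharp, but we do not claim this for the dose exponent $1/3$. Finally, the receiver acts coherently on the spatial modes of two photons. We have specified it as a quantum measurement and have not given an efficient optical design.

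In conclusion, we have shown that $\sqrt{\lambda R}$ is, up to an arbitrarily small power of $R/\lambda$, the resolution limit of classically illuminated linear fluorescence microscopy at a fixed dose per cell. An entangled ghost microscope that measures its two arms jointly is free of this limit. It turns the constant gain of the product kernel into a gain that increases without bound with the thickness of the specimen.

\end{document}
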